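# Two-loop Low Energy Thresholds of the Gauge Couplings in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the complete two-loop sparticle threshold corrections to the three gauge couplings of the Minimal Supersymmetric Standard Model (MSSM), for arbitrary sparticle masses well above $M_Z$. We show that the non-gauge part of the correction follows from the two-loop effective potential by differentiation with respect to the masses. This gives a closed formula for removing any set of massive scalars and fermions from a renormalizable gauge theory without singlet scalars. It therefore also covers each step of a successive decoupling, in any order. The formula reproduces the known supersymmetric QCD coefficients and the exact decoupling relation for supersymmetric masses. For a degenerate spectrum, the new $O(\alpha_3)$ corrections to the electroweak thresholds outweigh the known strong one in the prediction of $\alpha_3$, and reverse its sign.

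## 1. Introduction

In the radiative breaking scenario the sparticle spectrum, the unification scale $M_{GUT}$ and the strong coupling are all obtained by integrating the Renormalization Group equations (RGE) across many thresholds. Dedes, Lahanas and Tamvakis [1] did this by removing each particle from the one-loop equations with a step function. Their approximation retains the one-loop threshold logarithms and leaves every coupling continuous.

Much has been added since. The one-loop finite parts are known [2], as is the separate running below a threshold of couplings that supersymmetry had made equal [3]. The minimization conditions [4] and the sparticle pole masses [5] are available at two loops, and the RGEs at three [6].

Three-loop running requires two-loop thresholds for the gauge couplings, and these have remained incomplete. For $g_3$ they were found in supersymmetric QCD [7,8] and with the electroweak gauge couplings neglected [9]. The general calculation of ref. [10] admits neither heavy fermions nor cubic terms in the potential, so it does not apply to sparticles. The three-loop unification analysis of ref. [11] lists as missing both the two-loop electroweak thresholds and a two-loop treatment of stepwise decoupling. A recent study [12], which we know only in excerpt, finds two-loop thresholds more important than three-loop running.

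The aim of this article is to supply both missing items, which to our knowledge have not been given before. Eq. (22) is the two-loop threshold for an arbitrary step, and eqs. (25)–(30) are the complete result for the MSSM. The tools are standard: proper-time propagators in a background field [13] and the expansion by regions [14]. We neglect terms suppressed by a light mass over a heavy one.

## 2. The softly broken MSSM and its effective theories

The MSSM has sfermions $\phi=\tilde Q,\tilde U,\tilde D,\tilde L,\tilde E$ of squared masses $x_\phi$, gauginos with $x_j=|M_j|^2$, and Higgsinos with $x_\mu=|\mu|^2$. We take all couplings diagonal in family space. Our signs are such that the stop mixing is $A_t-\mu^*\cot\beta$ and

$$V\supset m_1^2|H_1|^2+m_2^2|H_2|^2-(m_3^2H_1^0H_2^0+h.c.),\qquad \frac{dm_3^2}{d\ln Q^2}\supset 3\kappa g_2^2\mu M_2 ,\tag{1}$$

with $m_3^2>0$ and $\kappa=1/16\pi^2$.

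We define $\beta$ as the angle that diagonalizes this running mass matrix, so that $H_2=h\sin\beta+H\cos\beta$, and $x_A$ as its larger eigenvalue. Electroweak breaking far below the sparticle scale $M$ forces the smaller eigenvalue to be $O(\kappa M^2,M_Z^2)$. The doublet $h$ is therefore massless inside two-loop graphs.

Once some sparticles are removed the theory is no longer supersymmetric. We thus consider general real scalars $R_a$ and Weyl fermions $\psi_I$, of squared masses $x_a$ and $x_I$, with

$$-{\cal L}\supset\tfrac16\lambda^{abc}R_aR_bR_c+\tfrac1{24}\lambda^{abcd}R_aR_bR_cR_d+\tfrac12\left(M^{IJ}\psi_I\psi_J+y^{IJa}\psi_I\psi_JR_a+h.c.\right).\tag{2}$$

The gauge group is unbroken and has at most one $U(1)$ factor. No scalar is a singlet.

For the factor $i$ of the group, let $n_i$ be its dimension, $G_i$ its adjoint Casimir and $C_i(k)$ the Casimir of the field $k$. We write

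$$t_k=\frac{C_i(k)}{n_i},\qquad c_k=\sum_jg_j^2C_j(k),\qquad L_k=\ln\frac{Q^2}{x_k}.$$

The sum of $t_k$ over a multiplet is its Dynkin index $T$. In the MSSM $C_1=\frac35Y^2$ and $G_i=0,2,3$.

Declare any set of massive multiplets heavy. The $\overline{MS}$ coupling $\hat g_i$ of the theory without them is

$$\frac1{\hat g_i^2(Q)}=\frac1{g_i^2(Q)}+\kappa\Delta_i^{(1)}+\kappa^2\Delta_i^{(2)},\tag{3}$$

where the $\Delta$'s depend on the running parameters at $Q$. The step approximation keeps $\Delta^{(1)}$ only.

## 3. Radiative corrections in a constant background field

Switch on a magnetic field ${\cal B}=F_{12}$ along a Cartan generator of the factor $i$. The bare energy density contains $\frac12{\cal B}^2(g_0^{-2}+\kappa\Pi^{(1)}+\kappa^2\Pi^{(2)})$. The difference between the two theories is the hard part of $\Pi$, obtained by expanding the integrands in $\cal B$ and the light masses in $d=4-2\epsilon$ dimensions [14].

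The counterterms of $1/g^2$ are pure poles, and the one-loop pole does not depend on the couplings. Hence the $\Delta$'s are the finite parts of $\Pi$ after mass renormalization. A factor $(e^{\gamma}Q^2)^\epsilon$ per loop is understood.

At ${\cal B}=0$ the two-loop graphs without vectors are [4]

$$V^{(2)}=\tfrac18\lambda^{aabb}{\bf J}(x_a){\bf J}(x_b)-\tfrac1{12}(\lambda^{abc})^2\,{\bf I}+\tfrac12|y^{IJa}|^2\,{\bf K}+{\rm Re}\,(y^{IJa}y^{I'J'a}M^*_{II'}M^*_{JJ'})\,{\bf I}.\tag{4}$$

Here ${\bf J}(x)=\Gamma(\epsilon-1)x^{1-\epsilon}$. The sunset graphs depend on the squared masses $x,y,z$ of their lines $1,2,3$. In Yukawa graphs line 3 is the scalar. With

$$U=s_1s_2+s_2s_3+s_3s_1,\qquad\langle X\rangle=\int_0^\infty d^3s\;U^{-d/2}e^{-s_1x-s_2y-s_3z}X,$$

they are ${\bf I}=\langle1\rangle$ and

$${\bf K}=-d\,\langle s_3/U\rangle={\bf J}(x){\bf J}(y)-{\bf J}(x){\bf J}(z)-{\bf J}(y){\bf J}(z)+(x+y-z){\bf I}.\tag{5}$$

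In the field, a scalar of charge $q$ propagates over a distance $r$ with the kernel [13]

$$k=\frac{e^{-sx}}{(4\pi s)^{d/2}}\frac{\tau}{\sinh\tau}\exp\left[-\frac{r_\parallel^2+r_\perp^2\,\tau\coth\tau}{4s}\right],\qquad\tau=q{\cal B}s,\tag{6}$$

times a phase, where $r_\perp$ lies in the 12 plane. A fermion has the additional factor $e^{\Sigma\tau}$, with $\Sigma=-i\gamma_1\gamma_2$. At one loop this gives $\frac16q^2\Gamma(\epsilon)x^{-\epsilon}$ for a real scalar and four times as much for a Weyl fermion.

In a sunset $q_1+q_2+q_3=0$, so the phases cancel and $2q_1q_2=q_3^2-q_1^2-q_2^2$. Inserting two generators on one line of a vacuum graph produces an invariant tensor, proportional to $\delta^{AB}$. After the sum over components we may therefore replace $q_k^2$ by $t_k$.

Put $w_1=s_2s_3/U$ and cyclically. To order ${\cal B}^2$ the Gaussian integral over $r$ multiplies the measure by $1-{\cal B}^2W/6$, where

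$$W=\sum_kq_k^2s_k^2(1+2w_k).$$

Its second moments are

$$\overline{r_\parallel^2}=2(d-2)\frac{s_1s_2s_3}U,\qquad\overline{r_\perp^2}=\frac{4s_1s_2s_3}U\Big(1-\frac{{\cal B}^2}3\sum_kq_k^2s_k^2w_k\Big).\tag{7}$$

For fermions we use

$$-\gamma\!\cdot\!D\,(ke^{\Sigma\tau})=\frac k{2s}\left(\gamma\!\cdot\!r_\parallel\,e^{\Sigma\tau}+\gamma\!\cdot\!r_\perp\frac{\tau}{\sinh\tau}\right).$$

Half the Dirac trace of the two fermion propagators is then $k_1k_2$ times

$$2m_1m_2\cosh(\tau_1-\tau_2)-\frac1{2s_1s_2}\left[r_\parallel^2\cosh(\tau_1-\tau_2)+\frac{r_\perp^2\,\tau_1\tau_2}{\sinh\tau_1\sinh\tau_2}\right].\tag{8}$$

Traces with $\gamma_5$ vanish in this background. Taking twice the coefficient of ${\cal B}^2$, the three sunsets of (4) become, in order,

$$\begin{aligned}
\Pi_I&=-\tfrac13\langle W\rangle,\\
\Pi_K&=-\Big\langle\frac{s_3}U\Big[(d-2)(q_1s_1-q_2s_2)^2-\tfrac23(q_1^2s_1^2+q_2^2s_2^2)-\tfrac13\sum_kq_k^2s_k^2\big(d+(2d+4)w_k\big)\Big]\Big\rangle,\\
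\Pi_M&=\Pi_I+\langle(q_1s_1-q_2s_2)^2\rangle.
\end{aligned}\tag{9}$$

The weights $w_k$ can be eliminated. Multiply the integrand of $\bf I$ or $\bf K$ by $s_k^3$ and integrate its total derivative in $s_k$, using $s_k\,\partial U/\partial s_k=(1-w_k)U$. This gives

$$\begin{aligned}
d\,\langle s_1^2w_1\rangle&=2x\langle s_1^3\rangle+(d-6)\langle s_1^2\rangle,\\
(d+2)\langle s_1^2s_3w_1/U\rangle&=2x\langle s_1^3s_3/U\rangle+(d-4)\langle s_1^2s_3/U\rangle,\\
(d+2)\langle s_3^3w_3/U\rangle&=2z\langle s_3^4/U\rangle+(d-6)\langle s_3^3/U\rangle.
\end{aligned}\tag{10}$$

Each remaining power of $s_k$ is minus a mass derivative, which we denote by a subscript. Define

$${\cal O}_x=\frac4{3d}\,x\,\partial_x^3+\frac{4-d}d\,\partial_x^2.$$

We obtain, exactly in $d$,

$$\begin{aligned}
\Pi_I&=(q_1^2{\cal O}_x+q_2^2{\cal O}_y+q_3^2{\cal O}_z)\,{\bf I},\\
\Pi_K&=\frac4{3d}\left(q_1^2x{\bf K}_{xxx}+q_2^2y{\bf K}_{yyy}\right)+q_3^2{\cal O}_z{\bf K}+\frac{d-2}d(q_1^2+q_2^2-q_3^2){\bf K}_{xy},\\
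\Pi_M&=\Pi_I+q_1^2{\bf I}_{xx}+q_2^2{\bf I}_{yy}+(q_1^2+q_2^2-q_3^2){\bf I}_{xy}.
\end{aligned}\tag{11}$$

In the quartic graph each line in turn is replaced by $q^2{\cal O}_x{\bf J}=-\frac13q^2{\bf J}''$. All these thresholds are thus derivatives of the functions in the effective potential.

It remains to include the exchange of a gauge boson. Take a heavy complex scalar on lines 1 and 2 and the vector on line 3, in background Feynman gauge. The seagull graph is scaleless.

Write $D_\mu k=-\frac12(Er)_\mu k$. The matrix $E$ has eigenvalues $E^\pm=q{\cal B}(\coth\tau\pm1)$ in the 12 plane and $E^0=1/s$ elsewhere. Contracting the two currents gives

$$\tfrac12(E_1+E_2)-\tfrac14(E_1-E_2)\,rr^T(E_1-E_2),\qquad\overline{rr^T}=2(E_1+E_2+E_3)^{-1}.$$

Including the spin factor of the vector, the graph is

$$-\frac{g^2}4|T^A_{12}|^2\Big\langle\Big(1-\frac{{\cal B}^2W}6\Big)\big[(d-2)X^0+e^{-2\tau_3}X^++e^{2\tau_3}X^-\big]\Big\rangle,\quad X=E_1+E_2-\frac{(E_1-E_2)^2}{E_1+E_2+E_3}.\tag{12}$$

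The group sum turns $g^2|T^A_{12}|^2q_k^2$ into $Tc$ for $k=1,2$ and into $Tg_i^2G_i$ for $k=3$. Substitute $s_1=s\alpha$, $s_2=s(1-\alpha)$ and $s_3=s\chi v/w$, with $\chi=\alpha(1-\alpha)$ and $v=1-w$. The $s$ integral leaves

$$\Pi_V=-\tfrac12T\,\Gamma(2\epsilon)\,x^{-2\epsilon}\int_0^1\!d\alpha\,dw\;\chi^{\epsilon-1}w^{-\epsilon}\,(c\,n_c+g_i^2G_i\,n_G),\tag{13}$$

$$\begin{aligned}
n_c&=-\tfrac d6\Big(\frac w\chi+4v\Big)(1-2\chi w)+\tfrac23\big[1+(1-4\chi)v(v+2)\big]-8\chi v,\\
n_G&=\frac{\chi v^2}{w^2}(w+4\chi v)\big[4-\tfrac d6(1+2w)\big]+\tfrac23(1-4\chi)\frac{\chi v^3}w+2\chi v+\frac{4\chi v}w.
\end{aligned}$$

Every term is a product of Euler Beta functions. Their sum is

$$\Pi_V=\frac{T\,\epsilon\,\Gamma(\epsilon)^2x^{-2\epsilon}}{(2-\epsilon)(1+2\epsilon)}\left[c\,\frac{6-5\epsilon+2\epsilon^2}{3(1-\epsilon)}+g_i^2G_i\,\frac2{3+2\epsilon}\right].\tag{14}$$

## 4. Renormalization and two-loop threshold effects

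Inserting the bare mass $x(1-3\kappa c/\epsilon)$ in the one-loop term and adding (14), we find for a complex scalar

$$T\left[c\left(\frac2\epsilon+3L-\frac43\right)+g_i^2G_i\left(\frac1{3\epsilon}+\frac23L-\frac{13}{18}\right)\right].\tag{15}$$

The corresponding finite part for a Weyl fermion is half the known heavy quark result, expressed in the running mass [15]:

$$T\left[c\left(\frac{13}6-2L\right)+g_i^2G_i\left(\frac{10}3L-\frac{16}9\right)\right].\tag{16}$$

For the other graphs we use the standard finite functions $J(x)=x[\ln(x/Q^2)-1]$ and $I(x,y,z)$ [4,16]. Let $K$ be the right side of (5) built from them. Up to $O(\epsilon)$ one has ${\bf J}=J-x/\epsilon$ and

$$\begin{aligned}
{\bf I}-\frac{{\bf J}(x)+{\bf J}(y)+{\bf J}(z)}\epsilon&=I+(x+y+z)\frac{1-\epsilon}{2\epsilon^2},\\
{\bf K}-\frac{x{\bf J}(x)+y{\bf J}(y)+(2x+2y-z){\bf J}(z)}\epsilon&=K+\frac{xz+yz-xy}{\epsilon^2}+\big[(x+y)^2-z^2\big]\frac{1-\epsilon}{2\epsilon^2}.
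\end{aligned}\tag{17}$$

The subtractions on the left are the mass counterterms of the vacuum energy. The operators in (11) map them onto the mass counterterms of $\Pi^{(1)}$, because ${\bf J}\propto x^{1-\epsilon}$ implies

$${\cal O}_x(x{\bf J})=x\,{\cal O}_x{\bf J}=-\tfrac13x{\bf J}'',\qquad\frac4{3d}\,x\,(x{\bf J})'''=x({\cal O}_x+\partial_x^2){\bf J}=\tfrac23x{\bf J}''.$$

We may therefore apply (11) to the right sides of (17). The pole polynomials survive in only two places. They contribute $-\frac1{2\epsilon}+\frac14$ to $\frac{d-2}d{\bf K}_{xy}$, and the same amount to ${\cal O}_z{\bf K}$.

With ${\cal D}_x=\frac13x\partial_x^3$, the finite coefficient of $q_1^2$ in $\Pi_I$ is $S(x;y,z)={\cal D}_xI$. The finite coefficients of $q_1^2$ and $q_3^2$ in $\Pi_K$ and $\Pi_M$ are

$$\begin{aligned}
Z_F&={\cal D}_xK+\tfrac12K_{xy}+\tfrac14,&\quad Z_S&={\cal D}_zK-\tfrac12K_{xy},\\
\bar Z_F&={\cal D}_xI+I_{xx}+I_{xy},&\bar Z_S&={\cal D}_zI-I_{xy}.
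\end{aligned}\tag{18}$$

The pole of $\Pi_K$ is $-(q_1^2+q_2^2)/2\epsilon$, as the two-loop RGE requires.

A light line needs care, since the hard part is not the limit of (18) at small mass.

For a light fermion the term $x\partial_x^3$ vanishes on the hard part, which is a power series in $x$. The soft part begins with $x{\bf J}(x)$ and does not affect ${\bf K}_{xy}$ at $x=0$. Thus ${\cal D}_x\to0$.

For a light scalar the soft part of either line of (17) is $(\sigma_0+\sigma_1z+\dots){\bf J}(z)$. The $\sigma_n$ are the finite Taylor coefficients of the subtracted self-energy. Removing this part leaves the pole $\sigma_1z^2/\epsilon$, which ${\cal O}_z$ turns into $\sigma_1$. In terms of

$$B(x,y)=-\frac{J(x)-J(y)}{x-y},\qquad\dot B(x,y)=\int_0^1\frac{\alpha(1-\alpha)\,d\alpha}{\alpha x+(1-\alpha)y},$$

the rule for a light scalar is

$${\cal D}_zI\to\dot B(x,y),\qquad{\cal D}_zK\to(x+y)\dot B(x,y)-B(x,y).\tag{19}$$

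The derivatives can be made explicit. Let $\Lambda=x^2+y^2+z^2-2xy-2yz-2zx$ and $\tilde I=I+\sum_{\rm cyc}[x-J(x)]$. The function $I$ satisfies $xI_x+yI_y+zI_z=\tilde I$ and [16]

$$\Lambda I_x=(x-y-z)\tilde I-2J(y)J(z)+\frac{J(x)}x\big[(x-y+z)J(y)+(x+y-z)J(z)\big].$$

Differentiating the second relation shows that $\Omega\equiv xI_{xx}$ is totally symmetric:

$$\Omega=-\frac{4xyz}{\Lambda^2}\tilde I+\sum_{\rm cyc}(y+z-x)\left[\frac{J(x)}\Lambda-\frac{2xJ(y)J(z)}{\Lambda^2}\right],\qquad\Omega(x,y,0)=B(x,y).\tag{20}$$

The singularity at $\Lambda=0$ is removable. Differentiating the first relation gives $I_{xy}$, and substitution in (5) gives $K_{xy}$:

$$2xyI_{xy}=J(z)-J(x)-J(y)-(x+y-z)\Omega,\qquad K_{xy}=1-2\Omega.\tag{21}$$

The resulting threshold functions are listed in Table I.

Collecting (4), (15), (16) and (18), we arrive at the general result. With both theories in the $\overline{MS}$ scheme, $\Delta_i^{(1)}=\frac16\sum_a't_aL_a+\frac23\sum_I't_IL_I$ and

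$$\boxed{\begin{aligned}
\Delta_i^{(2)}={}&\tfrac12{\sum_a}'t_a\left[c_a\left(3L_a-\tfrac43\right)+g_i^2G_i\left(\tfrac23L_a-\tfrac{13}{18}\right)\right]\\
&+{\sum_I}'t_I\left[c_I\left(\tfrac{13}6-2L_I\right)+g_i^2G_i\left(\tfrac{10}3L_I-\tfrac{16}9\right)\right]\\
&-\tfrac1{12}{\sum_{a,b}}'\lambda^{aabb}\,t_a\frac{J(x_b)}{x_a}-\tfrac14\sum(\lambda^{abc})^2\,t_a\,S(x_a;x_b,x_c)\\
&+\tfrac12\sum|y^{IJa}|^2\,(2t_IZ_F+t_aZ_S)\\
&+\sum{\rm Re}\,(y^{IJa}y^{I'J'a}M^*_{II'}M^*_{JJ'})\,(2t_I\bar Z_F+t_a\bar Z_S).
\end{aligned}}\tag{22}$$

Primed sums run over heavy fields. The other sums run over graphs with at least one heavy line, with light masses set to zero. The $Z$'s have arguments $(x_I,x_J,x_a)$. At an intermediate threshold the couplings in (22) are those of the effective theory just above it [3].

At the first threshold we must also change scheme, since the MSSM parameters are defined in $\overline{DR}'$. Following ref. [17], regard the extra components of each vector as $N$ real adjoint scalars, with $\sum_{J,a}|y^{IJa}|^2=Nc_I$. By (15) and the pole of $\Pi_K$, they add to the energy density the poles

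$$\tfrac12{\cal B}^2\,\frac N\epsilon\Big[\tfrac16\kappa G_i+\kappa^2\Big(\tfrac76g_i^2G_i^2-\tfrac12\sum_It_Ic_I\Big)\Big].$$

Subtracting these and letting $N\to0$ gives $\overline{MS}$. In dimensional reduction $N=2\epsilon$, so they are finite and are not subtracted. Hence

$$\frac1{g^2_{i,\overline{MS}}}=\frac1{g^2_{i,\overline{DR}}}+\kappa\frac{G_i}3+\kappa^2\Big(\tfrac73g_i^2G_i^2-\sum_It_Ic_I\Big),\tag{23}$$

where the sum includes the light fermions. For QCD this is the relation of ref. [19].

At one loop the scalar masses agree in the two schemes, while the fermion masses obey $M_{\overline{MS}}=M_{\overline{DR}}(1+\kappa c_I)$ [18]. Using $\overline{DR}'$ masses in $\Delta^{(1)}$ therefore adds $-\frac43\sum_I't_Ic_I$ to $\Delta^{(2)}$.

## 5. The MSSM thresholds and their verification

We now remove all sparticles and the heavy doublet. In (3), $\hat g_i$ is the Standard Model $\overline{MS}$ coupling and everything on the right is in $\overline{DR}'$. With $T_H=\frac3{10},\frac12,0$, the one-loop term is the known one [2],

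$$\Delta_i^{(1)}=\tfrac13G_i(1+2L_i)+\tfrac13\sum_\phi T_\phi L_\phi+\tfrac13T_H(4L_\mu+L_A).\tag{24}$$

The two-loop term is

$$\Delta_i^{(2)}=g_i^2G_i^2\left(\tfrac43L_i+\tfrac7{18}\right)+\Delta_i^{\tilde f}+\Delta_i^H+\Delta_i^D+\Delta_i^Y.\tag{25}$$

The first term is (16) for the gaugino, together with its change of scheme and the $G_i^2$ term of (23). We obtain the others by listing the vacuum graphs of each sector.

A sfermion multiplet with $d_\phi$ components contributes

$$d_\phi\sum_jg_j^2C_j(\phi)\big[2{\bf K}(x_j,0,x_\phi)+\tfrac12{\bf J}(x_\phi)^2\big]$$

to (4), from the gaugino couplings and the D-terms. Adding (15) and the term of (23) due to its fermion partner, we find

$$\begin{aligned}
\Delta_i^{\tilde f}=\sum_\phi T_\phi\Big\{&\sum_jg_j^2C_j(\phi)\Big[\tfrac{10}3L_\phi-\tfrac43B(x_j,x_\phi)+\frac{4J(x_j)}{3x_\phi}-\tfrac56\Big]\\
&+g_i^2G_i\Big[\tfrac23L_\phi-\tfrac23B(x_i,x_\phi)+\tfrac19\Big]\Big\}.
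\end{aligned}\tag{26}$$

Let $z$ take the values $0$ and $x_A$ for the two doublets. Put $\rho_{jz}=\pm\sin2\beta\,{\rm Re}(\mu M_j)$, with the upper sign for $z=0$. The Higgs graphs are

$$2\sum_jg_j^2C_j(H)\Big[2\sum_z({\bf K}+2\rho_{jz}{\bf I})(x_\mu,x_j,z)+\tfrac12\cos^22\beta\;{\bf J}(x_A)^2\Big].$$

With the gauge graphs and the change of scheme they give

$$\begin{aligned}
\Delta_i^H={}&T_H\sum_jg_j^2C_j(H)\Big\{3L_A-4L_\mu-\tfrac53+\tfrac13(L_A+1)\cos^22\beta\\
&\qquad\qquad+2\sum_z\big[Z_F+Z_S+2\rho_{jz}(\bar Z_F+\bar Z_S)\big](x_\mu,x_j,z)\Big\}\\
&+T_H\,g_i^2G_i\Big\{\tfrac23L_A+\tfrac{20}3L_\mu-\tfrac{77}{18}+2\sum_z\big[Z_F+2\rho_{iz}\bar Z_F\big](x_i,x_\mu,z)\Big\}.
\end{aligned}\tag{27}$$

The hypercharge D-term has the further contraction $\frac3{10}g_1^2\big(\sum d_\phi Y_\phi{\bf J}(x_\phi)\big)^2$, from which

$$\Delta_i^D=-\frac{g_1^2}5\Big(\sum_\phi d_\phi Y_\phi J(x_\phi)\Big)\Big(\sum_\phi\frac{T_\phi Y_\phi}{x_\phi}\Big).\tag{28}$$

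Both sums here include the heavy doublet, with its hypercharge replaced by $\frac12\cos2\beta$.

Finally, the Yukawa couplings $Y_t,Y_b,Y_\tau$ join the pairs $(a,b)=(\tilde Q,\tilde U),(\tilde Q,\tilde D),(\tilde L,\tilde E)$ with multiplicities $\nu_f=6,6,2$. For the top define

$$\omega=\cos^2\beta,\qquad X_0=A_t\sin\beta-\mu^*\cos\beta,\qquad X_A=A_t\cos\beta+\mu^*\sin\beta.$$

For $b$ and $\tau$ use $A_{b,\tau}$ and interchange $\sin\beta$ and $\cos\beta$. The vacuum graphs are $\nu_f|Y_f|^2$ times

$${\bf K}(x_\mu,0,x_a)+{\bf K}(x_\mu,0,x_b)+\omega{\bf K}(0,0,x_A)-\sum_z|X_z|^2{\bf I}(x_a,x_b,z)+{\bf J}(x_a){\bf J}(x_b)+\omega{\bf J}(x_A)\big[{\bf J}(x_a)+{\bf J}(x_b)\big].$$

Therefore

$$\Delta_i^Y=\sum_f\nu_f|Y_f|^2\,(t_aP_{ab}+t_bP_{ba}+t_HP_H),\tag{29}$$

where

$$\begin{aligned}
P_{ab}={}&\tfrac7{12}+\tfrac13B(x_\mu,x_a)-B(x_\mu,x_b)-\omega\left(L_A+\tfrac14\right)\\
&+\frac{2J(x_\mu)-J(x_b)-\omega J(x_A)}{3x_a}-\sum_z|X_z|^2S(x_a;x_b,z),\\
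P_H={}&\tfrac56-\tfrac13\big[B(x_\mu,x_a)+B(x_\mu,x_b)\big]\\
&+\frac\omega3\Big[L_A+\tfrac12-\frac{J(x_a)+J(x_b)}{x_A}\Big]-\sum_z|X_z|^2S(z;x_a,x_b).
\end{aligned}\tag{30}$$

These formulae pass three independent tests.

**i) Scale dependence.** The derivatives of $J(x)$, $B$ and $S(x;y,z)$ with respect to $\ln Q^2$ are $-x$, $1$ and $-1/(3x)$, and $\dot B$ does not depend on $Q$. Differentiate (25) and add the one-loop running of the masses in (24). All mass ratios and cubic couplings cancel, leaving

$$\tfrac{16}3g_i^2G_i^2+\sum_\phi T_\phi\left(2c_\phi-\tfrac43g_i^2G_i\right)+T_H\left(4c_H+\tfrac{10}3g_i^2G_i\right)-\sum_f\nu_f|Y_f|^2\big[(1+\omega)(t_a+t_b)+2t_H\big].$$

This is the difference between the two-loop RGE coefficients of the MSSM and the Standard Model, as it must be.

**ii) Supersymmetric masses.** Consider vectorlike chiral multiplets with supersymmetric masses and a coupling $Y\Phi_1\Phi_2\Phi_3$. The exact beta function [20], translated to $\overline{DR}$ by eq. (13) of ref. [21], requires from each heavy multiplet

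$$\Delta^{(2)}=T\big[P+g^2G(2L-1)\big],\tag{31}$$

where $\kappa P$ is its one-loop anomalous dimension. For $\Phi_1$, $P=|Y|^2-2c$.

In (22) the coefficient of $t_1|Y|^2$ is

$$Z_F(x,y,z)+Z_F(x,z,y)+Z_S(y,z,x)-(x+y+z)S(x;y,z)-\frac{J(y)+J(z)}{3x}.$$

By Table I this equals $1$ for any three masses. Including the change of scheme, the coefficients of $Tc$ and $Tg^2G$ are

$$-\left(\tfrac43L+\tfrac56\right)+\tfrac13(L+1)+\left(3L-\tfrac43\right)+\left(\tfrac{13}6-2L\right)-\tfrac73=-2,$$

$$\left(\tfrac32-2L\right)+\left(\tfrac23L-\tfrac{13}{18}\right)+\left(\tfrac{10}3L-\tfrac{16}9\right)=2L-1.$$

All three agree with (31).

**iii) Supersymmetric QCD.** For twelve squarks degenerate with the gluino, (25) and (26) give $g_3^2$ times

$$C_A^2\left(\tfrac43L+\tfrac7{18}\right)+C_FT(8L-26)+\tfrac43C_AT.$$

Ref. [8] uses different conventions, which add three terms:

- Pole masses for the squarks and gluino [2] add $16C_FT(2+L)+\frac43C_A^2(5+3L)-16C_AT(1+L)$.
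- Removing the top quark, apart from its logarithms, adds $15C_FT-\frac{32}9C_AT$.
- Converting the five-flavour coupling to $\overline{DR}$ adds $10C_FT-\frac73C_A^2$.

The total is

$$-16\left[C_A^2\left(-\tfrac{85}{288}-\tfrac13L\right)+C_FT\left(-\tfrac{31}{16}-\tfrac32L\right)+C_AT\left(\tfrac{41}{36}+L\right)\right].$$

The bracket reproduces the constants and single sparticle logarithms of the $(\alpha_s/\pi)^2$ term in eq. (19) of ref. [8].

## 6. Conclusions

Eq. (22) carries the gauge coupling thresholds of ref. [1] from one-loop logarithms to full two-loop accuracy, for any ordering of the masses. At this order the couplings are discontinuous even when a particle is removed at $m(Q)=Q$. For example, removing a gluino much lighter than the squarks shifts $1/g_3^2$ by $\frac72\kappa^2g_3^2$.

In Table II we display (25) for a degenerate spectrum matched at its common mass, where every threshold logarithm vanishes. As an illustration take $g_i^2=0.22,\,0.40,\,1.05$, $Y_t^2=0.7$, $A_t=0$ and $\cos\beta\to0$, and neglect $Y_{b,\tau}$. Then $\Delta_i^{(2)}\simeq-11,\,-16,\,-14$, and the $\alpha_i^{-1}$ shift by $-0.006,\,-0.008,\,-0.007$. The effect is small, but for $\alpha_1$ and $\alpha_2$ it is comparable to the experimental errors.

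Suppose, as in ref. [1], that the two electroweak couplings are inputs and that unification is imposed. To first order in $\Delta^{(2)}$, the one-loop coefficients $\frac{33}5,1,-3$ give

$$\delta\Big(\frac1{\hat g_3^2}\Big)=\kappa^2\Big(\Delta_3^{(2)}-\tfrac{12}7\Delta_2^{(2)}+\tfrac57\Delta_1^{(2)}\Big),\qquad\delta\ln M_{GUT}^2=\tfrac5{28}\kappa\big(\Delta_2^{(2)}-\Delta_1^{(2)}\big).\tag{32}$$

At fixed $m_{1/2}$ the bino and wino masses move by

$$\frac{\delta M_i}{M_i}=\kappa^2\Big[g_i^2\Delta_i^{(2)}-\tfrac1{28}g_{GUT}^2\big(33\Delta_2^{(2)}-5\Delta_1^{(2)}\big)\Big].\tag{33}$$

By Table II the coefficient of $\kappa^2g_3^2$ in $\delta(1/\hat g_3^2)$ is

$$-\frac{71}6+\frac{156}7-\frac{143}{21}=+\frac{51}{14}.\tag{34}$$

Only the first term is contained in refs. [7–9]. Taken alone it has the wrong sign and is more than three times too large. For this spectrum, including only the strong two-loop threshold is less accurate than omitting two-loop thresholds altogether.

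Our results concern the gauge couplings. For the masses they are to be combined with the two-loop expressions of refs. [4,5]. A prediction of the whole spectrum at this order also needs the two-loop electroweak thresholds of the Yukawa couplings and the model-dependent thresholds at $M_{GUT}$, which we have not computed.

## Tables

**Table I:** Threshold functions of eq. (22). $\Omega$ and $I_{xy}$ are given in (20) and (21). The last column applies when the line carrying the factor $t$ is light. Masses of other light lines are simply set to zero.

| Function | Heavy line | Light line |
|---|---|---|
| $S(x;y,z)$ | $\frac13x\,\partial_x(\Omega/x)$ | $\dot B(y,z)$ |
| $Z_F(x,y,z)$ | $\frac34+\frac{J(z)-J(y)}{3x}+(x+y-z)S(x;y,z)$ | $\frac34-B(y,z)$ |
| $Z_S(x,y,z)$ | $-\frac12+\frac{J(x)+J(y)}{3z}+(x+y-z)S(z;x,y)$ | $-\frac12+(x+y)\dot B(x,y)$ |
| $\bar Z_F(x,y,z)$ | $S(x;y,z)+\Omega/x+I_{xy}$ | does not occur |
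| $\bar Z_S(x,y,z)$ | $S(z;x,y)-I_{xy}$ | $\dot B(x,y)-\frac{\ln(x/y)}{x-y}$ |
| $Z_F(x,0,z)$ | $\frac5{12}-\frac13B(x,z)$ | $\frac34-B(0,z)$ |
| $Z_S(x,0,z)$ | $-\frac16+\frac13B(x,z)+\frac{2J(x)}{3z}$ | $0$ |

**Table II:** Coefficients in $\Delta_i^{(2)}$ when all sparticle masses, $\sqrt{x_A}$ and $Q$ equal $M$, with $M_j>0$ and $\mu$ real.

| | $g_1^2$ | $g_2^2$ | $g_3^2$ | $Y_t^2$ |
|---|---|---|---|---|
| $\Delta_1^{(2)}$ | $-\frac{247}{60}+\frac9{200}k_C+\frac3{100}\cos^22\beta$ | $-\frac{39}{20}+\frac9{40}k_C$ | $-\frac{143}{15}$ | $\frac{17}{10}p+\frac9{10}p_H$ |
| $\Delta_2^{(2)}$ | $-\frac{13}{20}+\frac3{40}k_C+\frac1{20}\cos^22\beta$ | $-\frac{247}{36}+\frac38k_C+k_G$ | $-13$ | $\frac32(p+p_H)$ |
| $\Delta_3^{(2)}$ | $-\frac{143}{120}$ | $-\frac{39}8$ | $-\frac{71}6$ | $2p$ |

Here $\eta={\rm sign}(\mu)\sin2\beta$ and $\xi=M^2S(M^2;M^2,M^2)=\frac{8\sqrt3}{27}{\rm Cl}_2(\frac\pi3)-\frac49\simeq0.0764$, with ${\rm Cl}_2$ the Clausen function. The remaining abbreviations are

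$$k_C=-\tfrac43+4\xi+\tfrac13\cos^22\beta+4\eta\left(\tfrac13+\xi\right),\qquad k_G=-\tfrac{23}{18}+2\xi+2\eta(1+\xi),$$

$$p=\tfrac14+\tfrac1{12}\cos^2\beta+\frac{\frac16|X_0|^2-\xi|X_A|^2}{M^2},\qquad p_H=\tfrac56(1+\cos^2\beta)-\frac{\frac16|X_0|^2+\xi|X_A|^2}{M^2}.$$
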